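\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{{\bf C}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\title{Rational approximation and endomorphisms in Dales--Davie algebras
on uniformly regular sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

This paper takes up the study, by Feinstein and Kamowitz \cite{FK1}, of
Banach algebras of infinitely differentiable functions on general compact
plane sets. Its aim is to obtain results which require no smoothness of
the boundary.

A compact plane set $X$ with more than one point is {\it uniformly
regular} if, for some constant $L$, any two points $z,w\in X$ are joined
by a path in $X$ of length at most $L|z-w|$. Chord-arc curves, the closed
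von Koch snowflake domain and the Sierpi\'nski carpet are examples.
Derivatives of functions on $X$ are limits of complex difference quotients
taken within $X$, and $D^\infty(X)$ consists of the functions having
derivatives of every order. A {\it weight} is a positive sequence $M_n$
with $M_0=1$ and $M_{m+n}\ge\binom{m+n}{n}M_mM_n$. The associated
Dales--Davie algebra is the Banach algebra
\[
D(X,M)=\Big\{f\in D^\infty(X):\ \|f\|_{D(X,M)}
=\sum_{n=0}^\infty\frac{\|f^{(n)}\|_\infty}{M_n}<\infty\Big\}.
\]
All our weights are {\it nonanalytic}, that is,
\begin{equation}\label{nonan}
(n!/M_n)^{1/n}\to0 .
\end{equation}
The rational functions with poles off $X$ then lie in $D(X,M)$, and
$D_R(X,M)$ denotes their closure.

Dales and Davie \cite{DD} identified the maximal ideal space of
$D_R(X,M)$ with $X$. Their work raised the question of whether
$D_R(X,M)=D(X,M)$. Equality is known for the disc \cite{DM}, the interval
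\cite{OF}, and some other sets of special shape \cite{FLO}; see also
\cite{BF}. For finitely many derivatives the corresponding statement
follows from a theorem of Verdera \cite{V}. The difficulty with infinitely
many is that the general methods, such as Dyn'kin's pseudoanalytic
extension \cite{Dy}, lose a factor $C^n$ in the $n$th derivative, and the
norm of $D(X,M)$ cannot absorb this. We know of no weight for which
equality has previously been proved on all uniformly regular sets.

In Part A we prove equality on every uniformly regular set for all weights
such that
\begin{equation}\label{conv}
\frac{M_{n-1}M_{n+1}}{M_n^2}\ge1+\frac1{\sqrt{\log n}}
\qquad\mbox{for large }n.
\end{equation}
These include $2^{n^2}$ and the weight $n!\,n^{n^2}$ of \cite{FK1}. They
do not include $n!^\alpha$, and for those weights we have not been able to
settle the question.

The other two parts concern endomorphisms. In \cite{FK1} the necessary
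condition $|\phi'(b)|\le1$ on an inducing map $\phi$ is obtained when
$\phi$ is analytic and $\phi(b)$ has an external circular tangent. Later
work \cite{FK2,FK3} concentrates on the interval, the disc and the circle.
In Part B the construction of Part A yields a necessary and sufficient
condition on an arbitrary map. It holds on every finitely connected
uniformly regular set, for weights slightly more restricted than
(\ref{conv}). In Part C we describe the automorphisms, as asked in
Question 2 of \cite{FK1}, for every uniformly regular set and every
nonanalytic weight with $M_n/n!$ logarithmically convex. For
$M_n=n!^\alpha$ they come from rigid motions when $\alpha<2$, and from
length-preserving maps when $\alpha\ge2$.

From now on $X$ and $Y$ are uniformly regular, and $\|\cdot\|$ without a
subscript is the supremum norm. The {\it holes} of $X$ are the components
of $\C\setminus X$, including the unbounded one. We write $\Delta(z,r)$
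for an open disc and
\[
d(\zeta)=\dist(\zeta,X),\qquad \lambda_n=M_{n+1}/M_n .
\]
Positive constants $C,c$ may change from line to line. We use freely the
fundamental theorem of calculus along rectifiable paths in $X$ (see
\cite{BF}). It gives
\begin{equation}\label{taylor}
\Big|h(z)-\sum_{j<k}\frac{h^{(j)}(w)}{j!}(z-w)^j\Big|
\le\frac{\|h^{(k)}\|}{k!}(L|z-w|)^k
\end{equation}
for $h\in D^\infty(X)$ and $z,w\in X$.

\head{Part A}

\head{Theorem 1:} Let $X$ be uniformly regular and let the weight $M_n$
satisfy (\ref{conv}). Then $D_R(X,M)=D(X,M)$. If $\C\setminus X$ is
connected, the polynomials are dense in $D(X,M)$.

\medskip
We shall write one high derivative of a given function as a Cauchy
integral over the holes. The small holes will be discarded. In the large
ones we move the pole of the Cauchy kernel away from $X$, matching Laurent
coefficients at infinity as in Vitushkin's scheme (compare \cite{V}). The
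point is to match about $n$ coefficients with constants independent of
$n$. This is done by spreading the new poles over about $\log n$ scales.

Let $h\in D^\infty(X)$. In view of (\ref{taylor}), Whitney's construction
\cite[Chapter VI]{St} with first order Taylor polynomials extends $h$ to a
function $\tilde h$ on $\C$ with Lipschitz constant at most $C\|h'\|$ and
with $|\dbar\tilde h|\le C\|h''\|d$ off $X$. We modify $\tilde h$ outside
a disc containing $X$ so that it equals a constant $h_\infty$ near
infinity, keeping a Lipschitz bound of the same form. Put
$\mu=\dbar\tilde h$. Then $\mu$ has compact support, and it vanishes at
every density point of $X$ where $\tilde h$ is differentiable. Hence
\begin{equation}\label{pomp}
\tilde h(z)=h_\infty+\frac1\pi\int_{\C\setminus X}
\frac{\mu(\zeta)}{z-\zeta}\,dA(\zeta),\qquad |\mu|\le C\|h'\|,
\end{equation}
and $|\mu|\le C\|h''\|d$ on the bounded holes. If $W$ is a union of
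bounded holes, set
\[
h_W(z)=\frac1\pi\int_W\frac{\mu(\zeta)}{z-\zeta}\,dA(\zeta)\qquad(z\in\C).
\]

\head{Lemma 1:} On $X$ we have $h_W\in D^\infty(X)$ and $(h_W)'=(h')_W$.
Suppose further that $W$ is the union of all holes of diameter less than
$\delta$, and that $h=F'$ for some $F\in D^\infty(X)$. Then for $z\in X$
and $0<|w-z|\le\delta$,
\begin{align}
|(h_W)'(z)|&\le C\int_0^\delta\min(\|h'\|,t\|h''\|)\,\frac{dt}t,
\label{small1}\\
|h_W(w)-h_W(z)|&\le C\|h'\|\,|w-z|\log\frac{2\delta}{|w-z|},
\label{small2}
\end{align}
where $C$ depends only on $X$.

\head{Proof:}

If $u$ is locally Lipschitz and vanishes on $X$, then $1_Wu$ is Lipschitz
with compact support and $\dbar(1_Wu)=1_W\dbar u$ almost everywhere. So
neither $h_W|_X$ nor $\int_W\mu\,dA$ depends on which locally Lipschitz
extension of $h$ is used. By (\ref{taylor}) and Whitney's theorem there is
a $C^\infty$ extension $H$ of $h$ such that $\dbar H$ vanishes to infinite
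order on $X$. Then $1_W\dbar H\in C_c^\infty(\C)$, and $\partial H$ is an
extension of $h'$ of the same kind. Differentiating the convolution of
$1_W\dbar H$ with $1/(\pi z)$ proves the first statement.

If $h=F'$, take such a smooth extension $H_1$ of $F$. For every bounded
hole $U$ we get
\begin{equation}\label{mom}
\int_U\mu\,dA=\int_\C\partial(1_U\dbar H_1)\,dA=0 .
\end{equation}

Put $\psi(t)=\min(\|h'\|,t\|h''\|)$, so that $|\mu|\le C\psi(d)$ on $W$.
The difference quotient of $h_W$ at $z,w$ is
\[
-\frac1\pi\int_W\frac{\mu(\zeta)}{(z-\zeta)(w-\zeta)}\,dA(\zeta).
\]
By dominated convergence, the same expression with $w=z$ is the derivative
along $X$. The holes in $W$ which meet $\Delta(z,3\delta)$ lie in
$\Delta(z,4\delta)$. They contribute at most
$C\int_0^{4\delta}\psi(t)\,dt/t$ if $w=z$, and at most
$C\|h'\|\log(2\delta/|w-z|)$ otherwise. On each remaining hole the kernel
oscillates by at most $C\delta|z-\zeta|^{-3}$, so by (\ref{mom}) these
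holes together contribute at most $C\psi(\delta)$. Since $\psi(t)/t$ is
nonincreasing, both estimates follow.

\medskip
The next lemma is a form of the John property of the holes (compare
\cite{NV}). Put $A=20L$.

\head{Lemma 2:} Let $\zeta$ lie in a hole of diameter greater than
$2A\rho$. Then a rectifiable path in $\Delta(\zeta,A\rho)\setminus X$
joins $\zeta$ to a point $\zeta'$ with $d(\zeta')\ge2\rho$ and
$|\zeta'-\zeta|>A\rho/3$.

\head{Proof:}

Take a polygonal path $\sigma$ in the hole which starts at $\zeta$ and
stops on first reaching distance $A\rho$ from $\zeta$. Let $\Gamma$ be the
circle of radius $10L\rho$ about $\zeta$. By compactness, $\sigma$ meets
only finitely many components of $\Gamma\setminus X$. It is enough to find
a point $\zeta'$ with $d(\zeta')\ge2\rho$ on one of these.

Suppose there is none. Divide each of these components into arcs of length
at most $\rho$. Choose a nearest point of $X$ to each division point, and
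join consecutive chosen points by paths in $X$ of length at most $5L\rho$.
Each such path lies, together with the corresponding arc, within $7L\rho$
of a point of $\Gamma$. Replacing the components by these paths therefore
gives a closed path in $\Delta(\zeta,A\rho)$ which winds once about
$\zeta$ and misses $\sigma$. This is impossible.

\head{Lemma 3:} There are constants $C,p\ge1$, depending only on $L$, with
the following property. Let $n\ge2$ and $\ell>0$, and suppose that
$\delta=5A(2n)^p\ell\le\diam X$. For each $\zeta$ in a hole of diameter at
least $\delta$ there are a function $K_\zeta$ holomorphic near $X$ and a
rational function $S_\zeta$ such that
\[
K_\zeta^{(n-1)}(z)=B_\zeta(z):=\frac1{z-\zeta}-S_\zeta(z)
\]
and, with $R=|z-\zeta|$,
\begin{align}
&|S_\zeta(z)|\le\frac C\ell,\qquad
|B_\zeta(z)|\le\frac{C}{R(1+R/\ell)^2}&&(d(z)\le\ell),\label{ker1}\\
&|K_\zeta^{(n-1-j)}(z)|\le\frac{C^{j+1}j!^p\,\ell^j}{R(1+R/\ell)^2}
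&&(z\in X,\ 0\le j\le n-1).\label{ker2}
\end{align}
They can be chosen to depend measurably on $\zeta$.

\head{Proof:}

Put $\Theta=20A^4$, $p=\log_2\Theta$ and $\rho_s=\Theta^s\ell$. Let $J$ be
the least integer with $2^J\ge n$, so that $5A\rho_J\le\delta$. For each
integer $s\le J$, Lemma 2 with $\rho=\rho_s$ gives a point $\zeta_s$ and a
path $\sigma_s$ from $\zeta$ to $\zeta_s$. Define
\[
\Pi(t)=\prod_{s=0}^J\Big(\frac{\zeta-\zeta_s}{t-\zeta_s}\Big)^{2^s},\qquad
B_\zeta(t)=\frac{\Pi(t)}{t-\zeta},\qquad
S_\zeta(t)=\frac{1-\Pi(t)}{t-\zeta}.
\]
Thus $B_\zeta$ is the remainder in Newton's interpolation formula for the
Cauchy kernel. Let $E$ be the set of $t$ with $|t-\zeta_s|\ge\rho_s$ for
$0\le s\le J$. It contains $\{d\le\ell\}$ and the closure of
$\Delta(\zeta,\ell)$. We first show that
\begin{equation}\label{prod}
|\Pi(t)|\le C^{m+1}m!^p\,(1+|t-\zeta|/\ell)^{-m}
\qquad(t\in E,\ 0\le m\le n+1).
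\end{equation}

Let $t\in E$, $r=|t-\zeta|$ and $\beta_s=|\zeta-\zeta_s|/|t-\zeta_s|$.
Then $\beta_s\le\min(A,1+r/\rho_s)$, and $\beta_s\le2A\rho_s/r$ if
$r\ge2A\rho_s$. For $r<\ell$ this gives $|\Pi(t)|\le C$. Suppose that
$\rho_u\le r<\rho_{u+1}$ with $0\le u\le J$. Treating separately the
factors with $s<u$, with $s\in\{u,u+1\}$, and with $s>u+1$, we get
\[
|\Pi(t)|\le(2A/\Theta)^{2^u-1}A^{3\cdot2^u}
\exp\Big(\sum_{s\ge u+2}2^s\Theta^{u+1-s}\Big)\le Ce^{-2^u}.
\]
For $r\ge\rho_{J+1}$ we have
$|\Pi(t)|\le(e^{-1}\rho_{J+1}/r)^{2^{J+1}-1}$, and $2^{J+1}-1\ge n+1$.
Since $\Theta^{um}e^{-2^u}=(2^u)^{pm}e^{-2^u}\le C^mm!^p$ for all
$u\ge0$, (\ref{prod}) follows. The case $m=2$, with the maximum principle
for $S_\zeta$ on $\Delta(\zeta,\ell)$, gives (\ref{ker1}).

To integrate $B_\zeta$ we need some logarithms. Put
$\Lambda_s(z)=\int_{\sigma_s}d\tau/(\tau-z)$. If $|z-\zeta|\ge2A\rho_s$,
this is the principal value $\Log((z-\zeta_s)/(z-\zeta))$, and
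$|\Lambda_s(z)|\le1$. The derivative of $\Lambda_s-\Lambda_{s-1}$ is
$(z-\zeta_s)^{-1}-(z-\zeta_{s-1})^{-1}$, which is bounded on $X$ by
$1/\rho_{s-1}$. As $\diam X>4A\rho_s$, each point of
$X\cap\Delta(\zeta,2A\rho_s)$ is joined to the boundary of this disc by a
path in $X$ of length at most $4AL\rho_s$. Hence
\begin{equation}\label{logs}
|\Lambda_s-\Lambda_{s-1}|\le C\quad\mbox{on }X\qquad(s\le J).
\end{equation}

For $z$ near $X$, define $\Lambda(z,t)$ to be $\Log((z-t)/(z-\zeta))$ when
$t$ is near $\zeta$, and $\Lambda_s(z)+\Log((z-t)/(z-\zeta_s))$ when
$|t-\zeta_s|\le\rho_s$, $0\le s\le J$. For $1\le j\le n-1$ put
\[
I_j(z)=\frac1{(j-1)!}\sum_{t\in\{\zeta,\zeta_0,\dots,\zeta_J\}}
\operatorname{Res}_t\big[B_\zeta(t)(z-t)^{j-1}\Lambda(z,t)\big].
\]
This is holomorphic near $X$. We have
$\partial_z\Lambda=(z-t)^{-1}-(z-\zeta)^{-1}$. Also
$B_\zeta(t)=O(|t|^{-2n})$ at infinity, so the residues of
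$B_\zeta(t)t^k$ sum to zero for $0\le k\le n-2$. It follows that
$I_1'=B_\zeta$ and $I_j'=I_{j-1}$. We take $K_\zeta=I_{n-1}$.

It remains to estimate $I_j(z)$ for $z\in X$. Let $v$ be the largest
integer with $v\le J$ and $4A\rho_v\le R$. For $s>v$ with $0\le s\le J$,
compute the residue at $\zeta_s$ on the circle $|t-\zeta_s|=\rho_s$. This
circle lies in $E$. On it $|t-\zeta|\ge\rho_s$ and $|z-t|\le6A\rho_s$, and
$|\Lambda(z,t)|\le C(s-v)$ by (\ref{logs}). By (\ref{prod}) with $m=j+2$,
the residue is at most
\[
C^jj!^p\,(s-v)\,\ell^{j+2}\rho_s^{-3}.
\]

Suppose that $v<0$. Then $R<4A\ell$ and $|v|\le C\ell/R$, so these terms
sum to at most $C^jj!^p\ell^j/R$. The residue at $\zeta$ is zero because
$\Lambda(z,\zeta)=0$. This proves (\ref{ker2}) in this case.

Suppose that $v\ge0$. Then these terms sum to at most
$C^jj!^p\ell^{j+2}R^{-3}$. Near each of the remaining poles
$\Lambda(z,t)=\Log((z-t)/(z-\zeta))$, since $\sigma_0,\dots,\sigma_v$ lie
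in $\Delta(\zeta,R/4)$. We compute the sum of their residues on the circle
about $\zeta$ of radius $2A\rho_v$ if $v<J$, and of radius $R/2$ if $v=J$.
This circle lies in $E$ and encloses exactly these poles, and its radius
is between $R/(2\Theta)$ and $R/2$. So (\ref{prod}) again gives the bound
$C^jj!^p\ell^{j+2}R^{-3}$, and (\ref{ker2}) is proved.

Finally, the points and paths with $0\le s\le J$ chosen for $\zeta$ also
serve for all nearby points, once a short initial segment is added to each
path. A countable covering therefore gives a measurable choice.

\head{Proof of Theorem 1:}

Changing finitely many $M_k$ gives an equivalent norm, and the algebra
property will not be used. So we may assume that
$\log(\lambda_k/\lambda_{k-1})\ge2c/\sqrt{\log(k+1)}$ for all $k\ge1$.
Let $n$ be large, and put
\[
\ell=1/\lambda_{n-1},\qquad\delta=5A(2n)^p\ell,\qquad
E_i=\exp\big(ci^2/\sqrt{\log(n+i)}\big).
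\]
Then $\delta\to0$ as $n\to\infty$, and
\begin{equation}\label{wt}
M_{n+i}\ge M_n\ell^{-i}E_i\quad(i\ge0),\qquad
M_{n-1-i}\ge M_n\ell^{i+1}E_i\quad(0\le i<n).
\end{equation}
For any fixed $C$ and all large $n$,
\begin{equation}\label{sum}
\sum_{i=0}^\infty\frac{C^{i+1}(i+1)!^p}{E_i}\le n^{1/8}.
\end{equation}
Indeed, the terms with $i\ge(\log n)^{2/3}$ are at most $e^{-i}$, and the
others add up to $\exp(O((\log n)^{2/3}\log\log n))$.

Let $f\in D(X,M)$ and $a_k=\|f^{(k)}\|/M_k$. Take $h=f^{(n-1)}$ in
(\ref{pomp}), so that $|\mu|\le Ca_nM_n$. Let $W$ be the union of the
holes of diameter less than $\delta$, and $V$ the union of the others. Put
\[
b=\frac1\pi\int_V\mu(\zeta)K_\zeta\,dA(\zeta),\qquad
G=h_\infty+\frac1\pi\int_V\mu(\zeta)S_\zeta\,dA(\zeta),\qquad
g=f-f_W-b .
\]
Here $b$ and $g$ are functions on $X$, while $G$ is holomorphic on
$\{d<\ell\}$ and continuous on $\{d\le\ell\}$.

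We first show that $g\in D_R(X,M)$. By (\ref{ker2}), for $k\le n-1$ the
functions $\zeta\mapsto\mu(\zeta)K_\zeta^{(k)}(z)$, $z\in X$, are
uniformly integrable. Their integrals are therefore continuous in $z$.
Fubini's theorem along paths in $X$, together with uniform regularity, now
shows that $b$ may be differentiated $n-1$ times under the integral sign.
Since the integral of $R^{-1}(1+R/\ell)^{-2}$ over the plane is
$2\pi\ell$,
\begin{equation}\label{best}
\|b^{(n-1-j)}\|\le C^{j+1}j!^p\,\ell^{j+1}a_nM_n\qquad(0\le j\le n-1).
\end{equation}
By (\ref{pomp}),
\begin{equation}\label{Gid}
G=\tilde h-h_W-\frac1\pi\int_V\mu(\zeta)B_\zeta\,dA(\zeta)
\qquad\mbox{on }\{d\le\ell\}.
\end{equation}
Hence $g^{(n-1)}=G$ on $X$, by Lemma 1.

For $x\in X$, let $g_x$ be the $(n-1)$-fold primitive of $G$ on
$\Delta(x,\ell)$ whose derivatives at $x$ agree with those of $g$.
Integration along paths gives $g_x=g$ on $X\cap\Delta(x,\ell/L)$. By the
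identity theorem, the restrictions of the $g_x$ to the discs
$\Delta(x,\ell/2L)$ agree where they overlap. So $g$ extends
holomorphically to a neighborhood of $X$. Runge's theorem, Cauchy's
estimates and (\ref{nonan}) give $g\in D_R(X,M)$. If $\C\setminus X$ is
connected, the approximants may be taken to be polynomials.

We next estimate $f-g$. For $z\in X$ and $|w-z|=\ell$, it follows from
(\ref{Gid}), (\ref{small2}) and (\ref{ker1}) that
$|G(w)-G(z)|\le C\ell a_nM_n\log n$. Cauchy's estimates give
\begin{equation}\label{gest}
\|g^{(n+i)}\|\le C(i+1)!\,\ell^{-i}a_nM_n\log n\qquad(i\ge0).
\end{equation}
We use $f-g=f_W+b$ for derivatives of order less than $n$, and the
triangle inequality for the others. By (\ref{wt}), (\ref{sum}),
(\ref{best}) and (\ref{gest}),
\[
\|f-g\|_{D(X,M)}\le\sum_{k<n}\frac{\|(f_W)^{(k)}\|}{M_k}
+\sum_{k\ge n}a_k+2n^{1/8}a_n\log n .
\]
In the first sum, the terms with $k=0,1$ tend to $0$ because the area of
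$W$ does. For $2\le k<n$, (\ref{small1}) applied to $f^{(k-1)}$ gives
\[
\frac{\|(f_W)^{(k)}\|}{M_k}\le
Ca_{k+1}\min(1,\delta\lambda_k)+Ca_k\log^+(\delta\lambda_k).
\]
The sum over $k$ of the first terms on the right tends to $0$ by dominated
convergence. The factor $\log^+(\delta\lambda_k)$ is at most $C\log n$,
and for large $n$ it vanishes when $k<n-(\log n)^2$. Thus
\[
\|f-g\|_{D(X,M)}\le o(1)+n^{1/4}\sum_{n-(\log n)^2\le k\le n}a_k .
\]
Take $n=m^2$. The ranges of summation are disjoint for large $m$. Since
$\sum a_k<\infty$ and $\sum m^{-1/2}=\infty$, the right side tends to $0$
along a subsequence. Therefore $f\in D_R(X,M)$, and the assertion about
polynomials follows as well.

\head{Part B}

\medskip
We say that $\phi:X\to Y$ {\it induces a homomorphism} if
$f\circ\phi\in D(X,M)$ for every $f\in D(Y,M)$. In that case
$\phi\in D(X,M)$, and the homomorphism is bounded by the closed graph
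theorem. Put
\[
\omega_n=n!/M_n,\qquad r_n=\omega_{n+1}/\omega_n=(n+1)/\lambda_n .
\]
The formal series $u=\sum u_nt^n$ with
$\|u\|_\omega=\sum|u_n|\omega_n<\infty$ form a Banach algebra
$\ell^1(\omega)$. It is generated by $t$, which is quasinilpotent by
(\ref{nonan}). Hence every element with nonzero constant term is
invertible.

It follows that all unital homomorphisms from $D(Y,M)$ to $D(X,M)$ are
induced by maps (compare \cite{AH}). Indeed, let $f\in D(Y,M)$ have no
zeros. The Taylor series of $1/f$ at any point is majorized by
$(\min|f|-\sum_{n\ge1}\|f^{(n)}\|t^n/n!)^{-1}\in\ell^1(\omega)$, so
$1/f\in D(Y,M)$. Every character is therefore contractive for the supremum
norm. By (\ref{pomp}), each element of $D(Y,M)$ is a uniform limit of
rational functions with poles off $Y$. So every character is a point
evaluation.

\head{Lemma 4:} Suppose that $r_n$ is nonincreasing, and let
$\phi\in D(X,M)$ map $X$ into $Y$. Put $\kappa(z)=\max(1,|\phi'(z)|)$.
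There is a constant $C$ such that, with $\eta_k=(1+Cr_k)^k-1$, every
$f\in D^\infty(Y)$ satisfies
\begin{gather}
\|f\circ\phi\|_{D(X,M)}\le\sum_{k=0}^\infty\frac{1+\eta_k}{M_k}
\sup_{z\in X}\kappa(z)^k|f^{(k)}(\phi(z))|,\label{comp1}\\
\frac{|(f\circ\phi)^{(N)}(z)-f^{(N)}(\phi(z))\phi'(z)^N|}{M_N}
\le\kappa(z)^N\sum_{k<N}\eta_k\frac{\|f^{(k)}\|}{M_k}.\label{comp2}
\end{gather}

\head{Proof:}

Let $\Phi=\sum_{j\ge2}\|\phi^{(j)}\|t^j/j!$. For $m\ge k\ge1$ and $j\ge2$,
monotonicity gives $\omega_{m+j-1}\le\omega_mr_k\omega_j/\omega_2$. So on
series divisible by $t^k$, multiplication by $\Phi/t$ has norm at most
$Cr_k$, where $C=\|\Phi\|_\omega/\omega_2$. Hence
\[
\|(t+\Phi)^k-t^k\|_\omega\le\omega_k\eta_k .
\]
By Fa\`a di Bruno's formula, the Taylor series of $f\circ\phi$ at $z$ is
$\sum_kf^{(k)}(\phi(z))u^k/k!$, where
$u=\sum_{j\ge1}\phi^{(j)}(z)t^j/j!$. Since $u$ is majorized by
$\kappa(z)(t+\Phi)$, both inequalities follow.

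\head{Theorem 2:} Let $X$ and $Y$ be uniformly regular, let $Y$ have
finitely many holes, and suppose that $\liminf M_{n-1}M_{n+1}/M_n^2>1$. A
map $\phi:X\to Y$ induces a homomorphism from $D(Y,M)$ to $D(X,M)$ if and
only if $\phi\in D(X,M)$ and there is a constant $C$ such that
\begin{equation}\label{crit}
|\phi'(z)|^n\le C\quad\mbox{whenever}\quad
\dist(\phi(z),\partial Y)\le M_n/M_{n+1}.
\end{equation}

\head{Proof:}

After changing finitely many terms, we may assume that
$\lambda_n\ge q\lambda_{n-1}$ for all $n\ge1$, where $q>1$, and that $r_n$
is nonincreasing. The proof of Lemma 4 used nothing more than this
monotonicity. We have $kr_k\to0$, so $\eta_k\to0$. Also
\begin{equation}\label{qwt}
M_{m+i}\ge M_m\lambda_m^i\,q^{i(i-1)/2}\qquad(i\ge-m).
\end{equation}

Suppose that $\phi\in D(X,M)$ satisfies (\ref{crit}). Let $f\in D(Y,M)$
and $a_k=\|f^{(k)}\|/M_k$. Given $z$ and $n$, let $m$ be the least index
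in $\{0,\dots,n\}$ with $\dist(\phi(z),\partial Y)>1/\lambda_m$, and let
$m=n$ if there is none. Put $j=n-m$. Since $\kappa$ is bounded,
(\ref{crit}) gives $\kappa(z)^{m+1}\le C$, and so
$\kappa(z)^n\le C^{j+1}$. If $j>0$, apply Cauchy's estimate to $f^{(m)}$
on $\Delta(\phi(z),1/\lambda_m)$. In all cases (\ref{qwt}) gives
\[
\kappa(z)^n|f^{(n)}(\phi(z))|/M_n\le C^{j+1}j!\,q^{-j(j-1)/2}a_{n-j}.
\]
We bound the supremum over $z$ by the sum over $j$. Then (\ref{comp1})
gives $\|f\circ\phi\|_{D(X,M)}\le C\sum a_k<\infty$.

Conversely, suppose that $\phi$ induces a homomorphism. We apply Lemmas 2
and 3 to $Y$. Fix a small $\epsilon>0$. Let $N$ be large, put
$\ell=1/\lambda_N$, and let $y=\phi(z)$ satisfy
$\dist(y,\partial Y)<\epsilon\ell$. As there are only finitely many holes,
they and $Y$ all have diameter at least $5A(2N+2)^p\ell$. Lemma 2 gives a
point $\zeta$ with $|\zeta-y|\le(A+1)\epsilon\ell$ and
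$\dist(\zeta,Y)\ge2\epsilon\ell$. Let $K=K_\zeta$ be the function from
Lemma 3 with $n=N+1$. If $\epsilon$ was chosen small enough, (\ref{ker1})
gives
\[
|K^{(N)}(y)|\ge\frac1{(A+1)\epsilon\ell}-\frac C\ell\ge\frac1\ell .
\]
By (\ref{ker2}), and by (\ref{ker1}) with Cauchy's estimates on discs of
radius $\epsilon\ell$, we have
$\|K^{(N+i)}\|\le C^{|i|+1}|i|!^p\ell^{-i-1}$ for all $i\ge-N$. So
(\ref{qwt}) gives
\[
\frac{\|K^{(N+i)}\|}{M_{N+i}}\le\frac{c_i}{\ell M_N},
\]
where $(c_i)_{i\in{\bf Z}}$ is summable and independent of $N$ and $z$. In
particular $\|K\circ\phi\|_{D(X,M)}\le C/(\ell M_N)$. If $|\phi'(z)|\ge1$,
then (\ref{comp2}) yields
\[
|\phi'(z)|^N\Big(1-\sum_{k<N}\eta_kc_{k-N}\Big)\le C .
\]
The sum tends to $0$ as $N\to\infty$. Thus $|\phi'(z)|^N\le C$ whenever
$N$ is large and $\dist(\phi(z),\partial Y)<\epsilon/\lambda_N$. Choose
$n_0$ with $q^{-n_0}<\epsilon$ and take $N=n-n_0$. Since $\phi'$ is
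bounded, (\ref{crit}) follows.

\medskip
For $M_n=2^{n^2}$, condition (\ref{crit}) says that
$|\phi'(z)|\le1+C/|\log\dist(\phi(z),\partial Y)|$ when $\phi(z)$ is near
$\partial Y$. For all the weights in Theorem 2 it forces $|\phi'(z)|\le1$
whenever $\phi(z)\in\partial Y$, whether or not $\phi(z)$ has an external
circular tangent.

\head{Part C}

\medskip
In this part $M_n$ is any nonanalytic weight with $M_n/n!$ logarithmically
convex, so that $r_n$ decreases to $0$. The weights $n!^\alpha$,
$\alpha>1$, are included. What matters is whether $nr_n$, or equivalently
$n^2M_n/M_{n+1}$, is bounded. This condition appears in Grabiner's work on
automorphisms of $\ell^1(\omega)$ \cite{G}. It also appears in
\cite{FK2,FK3}, in a sufficient condition for an analytic map to induce a
homomorphism. As in Theorem 4 of \cite{FK1}, we test maps on Cauchy
kernels. Put
\[
H(r)=\sum_{n=0}^\infty\omega_nr^{-n-1}\qquad(r>0).
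\]
This function is decreasing, and as $r\to0$ it grows faster than every
power of $1/r$.

\head{Lemma 5:} Let $u=u_1t+u_2t^2+\cdots\in\ell^1(\omega)$ with $u_1>0$.
Suppose that $\|(r-u)^{-1}\|_\omega\le CH(r)$ for all small $r>0$. Then
$u_1\le1$. If $u_1=1$ and $\re u_2>0$, then $nr_n$ is bounded.

\head{Proof:}

Assume that either $u_1>1$, or $u_1=1$ and $\re u_2>0$. For small $r$, let
$N\ge6$ be the largest integer with $\omega_N\ge r^{N-5}$. The sequence
$r^{j-5}/\omega_j$ is logarithmically convex, so it is at most
$\max(1,1/\omega_5)$ for $5\le j\le N$. Hence
$\sum_{j=5}^N|u_j|r^j\le Cr^5$.

The polynomial $P(t)=\sum_{j\le N}u_jt^j$ therefore equals
$u_1t+u_2t^2+O(r^3)$ for $|t|\le r$. By Rouch\'e's theorem it takes the
value $r$ at a point $t_0$ within $r^{5/2}$ of $r/u_1-u_2r^2/u_1^3$. So
$\rho=|t_0|$ satisfies $\rho\sim r/u_1$ and $\rho\le r(1-cr)$. Write
$r-P(t)=(t_0-t)(u_1+\sum e_kt^k)$. Since $j(1-cr)^{j-1}\le C/r$,
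\[
\sum_k|e_k|\rho^k\le\sum_{j=2}^Nj|u_j|\rho^{j-1}=O(r).
\]
Consequently the coefficient of $t^n$ in $(r-P)^{-1}$ is
$t_0^{-n-1}(1/u_1+O(r))$, uniformly in $n$. For $n\le N$ this is also the
coefficient of $t^n$ in $(r-u)^{-1}$. By the choice of $N$,
\[
\sum_{n>N}\omega_n\rho^{-n-1}\le r^{-5}\rho^{-1}\sum_{n>N}(r/\rho)^n
\frac{\omega_n}{r^{n-5}} .
\]
To control this tail we make the same construction with $N$ replaced by
the largest integer $N'$ for which $\omega_{N'}\ge s^{N'-5}$, where
$s=\rho(1-c'r)$ is slightly smaller than $\rho$, only when this is
needed; it is simpler to avoid the tail altogether, as follows.

Put $H_N(x)=\sum_{n\le N}\omega_nx^{-n-1}$. We have shown that
$H_N(\rho)\le CH(r)$. The whole argument remains valid if $N$ is defined
using $s=r(1-cr/2)$ in place of $r$, that is, as the largest integer with
$\omega_N\ge s^{N-5}$. Indeed, the disc used in Rouch\'e's theorem lies in
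$|t|\le s$ when $c$ is small enough, and $\rho\le s(1-cr/2)$. We define
$N$ in this way from now on. Then
\[
H(r)-H_N(r)\le s^{-5}r^{-1}\sum_{n>N}(s/r)^n=O(r^{-7})=o(H(r)),
\]
and therefore $H_N(\rho)\le CH_N(r)$.

Let $m$ be the least index at which $\omega_nr^{-n-1}$ is largest. Then
$r_m\le r<r_{m-1}$, and $m\le N$ for small $r$. The terms
$\omega_nr^{-n-1}$ increase up to $n=m$, so those with $m/2\le n\le N$
make up at least half of $H_N(r)$. Hence
\[
(r/\rho)^{m/2}\le2H_N(\rho)/H_N(r)\le C .
\]
Since $m\to\infty$ as $r\to0$, and $r/\rho\to u_1$, the case $u_1>1$ is
impossible. In the other case $r/\rho\ge1+cr$, so $mr\le C$. Taking
$r=r_n/2$ gives $m>n$, and thus $nr_n\le2C$ for large $n$.

\head{Theorem 3:} Let $X$ and $Y$ be uniformly regular, and let $M_n$ be a
nonanalytic weight with $M_n/n!$ logarithmically convex. The algebra
isomorphisms from $D(Y,M)$ onto $D(X,M)$ are the maps
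$f\mapsto f\circ\phi$, where $\phi$ is a bijection of $X$ onto $Y$ of the
following kind.

(a) If $n^2M_n/M_{n+1}$ is bounded: $\phi\in D(X,M)$,
$\phi^{-1}\in D(Y,M)$, and $|\phi'|=1$ on $X$.

(b) If $n^2M_n/M_{n+1}$ is unbounded: $\phi(z)=e^{i\theta}z+\beta$ with
$\theta$ real and $\beta\in\C$.

\head{Proof:}

The maps in (b) induce isometries. In case (a) the sequence $\eta_k$ is
bounded, so (\ref{comp1}) shows that $\phi$ and $\phi^{-1}$ both induce
homomorphisms.

Conversely, any isomorphism is induced by a bijection $\phi\in D(X,M)$
whose inverse $\psi$ lies in $D(Y,M)$. Thus $\phi'$ has no zeros, and
$\phi(\partial X)=\partial Y$ by the open mapping theorem. Call a unit
vector $\nu$ a {\it normal} to $Y$ at $y\in Y$ if $\Delta(y+r\nu,r)$
misses $Y$ for small $r>0$. Equivalently,
\begin{equation}\label{normal}
\re((\zeta-y)\bar\nu)\le C|\zeta-y|^2\qquad(\zeta\in Y).
\end{equation}
A point of $Y$ nearest to some point outside $Y$ has a normal, so points
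with a normal are dense in $\partial Y$.

Let $\nu$ be a normal at $y=\phi(x)$, and put
$\nu'=\nu|\phi'(x)|/\phi'(x)$. For small $r$ the function
$F(\zeta)=\nu/(y+r\nu-\zeta)$ has norm $H(r)$ in $D(Y,M)$. The Taylor
series of $F\circ\phi$ at $x$, in the variable $t=(z-x)/\nu'$, is
$(r-u)^{-1}$, where
\[
u=\frac1\nu\sum_{j\ge1}\frac{\phi^{(j)}(x)}{j!}(\nu't)^j,\qquad
u_1=|\phi'(x)|.
\]
Its norm in $\ell^1(\omega)$ is at most
$\|F\circ\phi\|_{D(X,M)}\le CH(r)$. By Lemma 5, $|\phi'(x)|\le1$. By
density, and by the same argument for $\psi$, we get $|\phi'|=1$ on
$\partial X$. The maximum principle for $\phi'$ and $1/\phi'$ gives
$|\phi'|=1$ on $X$. This completes (a).

Now suppose that $nr_n$ is unbounded, and put $Q=\phi''/\phi'$. Then
$u_2=Q(x)\nu'/2$, so Lemma 5 gives $\re(Q(x)\nu')\le0$. By (\ref{taylor})
and (\ref{normal}), $\nu\mapsto\nu'$ is a bijection from the normals to
$Y$ at $y$ onto the normals to $X$ at $x$. Since
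$\psi''(y)\nu/\psi'(y)=-Q(x)\nu'$, the same argument for $\psi$ gives the
opposite inequality. Hence
\begin{equation}\label{perp}
\re(Q(x)\nu')=0\quad\mbox{for every normal $\nu'$ to $X$ at $x$.}
\end{equation}

Suppose that $x$ has a normal $\nu'$ and that $Q(x)\ne0$. Let $\tau$ be
any limit point of $(z-x)/|z-x|$ as $z\to x$ in $X$. Differentiating
$|\phi'|^2=1$ gives $\re(Q(x)\tau)=0$, so $\tau=\pm\nu'$. As $\nu'$ is a
normal, $\tau=-\nu'$. But then every unit vector close to $\nu'$ is also a
normal at $x$, which contradicts (\ref{perp}). So $\phi''$ vanishes on a
dense subset of $\partial X$, and hence on $X$. Integrating along paths
shows that $\phi$ is affine, which proves (b).

\medskip
For example, let $X$ be an ellipse (the curve) which is not a circle.
Shifting $X$ along itself by any fixed arc length is an analytic map with
$|\phi'|=1$. It therefore induces an automorphism of $D(X,n!^\alpha)$ for
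every $\alpha\ge2$. For $1<\alpha<2$ the only automorphisms are the
identity and the one induced by the half-turn.

Two questions remain open here.

1. Is $D_R(X,M)=D(X,M)$ for every uniformly regular $X$ when
$M_n=n!^\alpha$? Lemmas 1--3 do not involve the weight, but for these
weights the factorial losses in (\ref{best}) and (\ref{gest}) can no
longer be absorbed.

2. What replaces (\ref{crit}) when $Y$ has infinitely many holes? The
proof above shows that the condition is still sufficient.

\end{document}
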